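\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\PC}{PC}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{A term-by-term proof of the non-linear log-Sobolev inequalities for the Potts semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gu and Polyanskiy~\cite{GP23} determined, for every $p\ge 1$, the optimal non-linear $p$-log-Sobolev inequality for the random walk on a complete graph. We give a short proof of their theorem, including uniqueness of the extremizer. After multiples of the total mass and of the entropy are subtracted, an arbitrary distribution can be compared with the extremal one coordinate by coordinate. The only tool is the position of a convex function relative to a secant line.

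The same comparison gives their optimal strong data processing inequality for all Potts channels, ferromagnetic or not. It also extends to non-uniform stationary distributions.
\end{abstract}

\tableofcontents

\section{Introduction}

\textbf{Log-Sobolev inequalities.}
Let $K$ be a Markov kernel on $[k]=\{1,\ldots,k\}$, $k\ge 2$, with stationary distribution $\pi$. Its Dirichlet form is $\cE(f,g):=\bE_\pi[(f-Kf)g]$. For non-zero $f:[k]\to\bR_{\ge 0}$, put
\[
\Ent_\pi(f):=\bE_\pi\Big[f\log\frac{f}{\bE_\pi f}\Big],
\qquad
\cE_p(f):=\begin{cases}\cE(f^{1/p},f^{1-1/p}), & p>1,\\ \cE(f,\log f), & p=1.\end{cases}
\]
Logarithms are natural, $0\log 0=0$, and $\log 0=-\infty$. We write $H$ for Shannon entropy, $D$ for Kullback--Leibler divergence, and $I$ for mutual information.

The $p$-log-Sobolev constant $\alpha_p$ is the infimum of $\cE_p(f)/\Ent_\pi(f)$ over non-constant $f$. A non-linear $p$-log-Sobolev inequality ($p$-NLSI), a notion due to Polyanskiy and Samorodnitsky~\cite{PS19}, is a bound of the form
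\[
\frac{\Ent_\pi(f)}{\bE_\pi f}\le \Phi_p\Big(\frac{\cE_p(f)}{\bE_\pi f}\Big)\qquad\text{for all non-zero } f\ge 0.
\]
As in~\cite{GP23}, the function $\Phi_p$ need not be concave.

\medskip
\textbf{Potts semigroup.}
The Potts semigroup is the continuous-time walk with $K(i,j)=\frac1{k-1}$ for $i\ne j$. Here $\pi$ is uniform and $\cE=\frac{k}{k-1}\Cov_\pi$, with $\cE_1(f)=\infty$ when $f$ has a zero. The constant $\alpha_2$ was found by Diaconis and Saloff-Coste~\cite{DSC96}, and the optimal $\Phi_p$ for all $p\ge1$ by Gu and Polyanskiy~\cite{GP23}.

To state the latter result, for $x\in[0,1]$ we always write
\[
y:=\frac{1-x}{k-1},\qquad Q_x:=(x,y,\ldots,y),
\]
and we set
\[
\psi(x):=D(Q_x\|\pi)=\log k+x\log x+(k-1)y\log y.
\]
Since $\psi'(x)=\log(x/y)$, the function $\psi$ is an increasing bijection from $[\frac1k,1]$ to $[0,\log k]$. Next let $\xi_p(x):=\cE_p(kQ_x)$. If $f$ and $g$ are constant on $\{2,\ldots,k\}$, then $\cE(f,g)=\frac1k(f(1)-f(2))(g(1)-g(2))$. Hence
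\begin{equation}\label{EqnXi}
\xi_p(x)=\begin{cases}(x^{1/p}-y^{1/p})(x^{1-1/p}-y^{1-1/p}), & p>1,\\ (x-y)(\log x-\log y), & p=1.\end{cases}
\end{equation}
These are the functions $\xi_p$ of~\cite{GP23}, written in factored form. Finally, define $b_p$ on $[0,\log k]$ by $b_p(\psi(x))=\xi_p(x)$ for $x\in[\frac1k,1]$.

\begin{thm}[$p$-NLSI; {\cite[Theorem 1]{GP23}}]\label{ThmNLSI}
Let $p\ge1$ and $x\in[\frac1k,1]$. Every $f\ge0$ with $\bE_\pi f=1$ and $\Ent_\pi(f)=\psi(x)$ satisfies
\[
\cE_p(f)\ge\xi_p(x),
\]
with equality if and only if $f$ is a permutation of $kQ_x$. Consequently $\Phi_p=b_p^{-1}$ gives the optimal $p$-NLSI for the Potts semigroup, and
\[
\alpha_p=\inf_{x\in(\frac1k,1]}\frac{\xi_p(x)}{\psi(x)}.
\]
\end{thm}

\textbf{Strong data processing inequalities.}
For $\lambda\in[-\frac1{k-1},1]$, the Potts channel $\PC_\lambda$ sends a distribution $P$ to $\PC_\lambda\circ P=\lambda P+(1-\lambda)\pi$. Its contraction coefficient at $\pi$ is
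\[
\eta_{\KL}(\PC_\lambda,\pi):=\sup_{P\ne\pi}\frac{D(\PC_\lambda\circ P\|\pi)}{D(P\|\pi)}.
\]
Define $s_\lambda$ on $[0,\log k]$ by $s_\lambda(\psi(x))=\psi(\lambda x+\frac{1-\lambda}k)$ for $x\in[\frac1k,1]$, and let $\hat s_\lambda$ be its least concave majorant. Theorem~\ref{ThmNLSI} has the following strong data processing inequality (SDPI) as a companion.

\begin{thm}[Non-linear SDPI; {\cite[Theorem 3 and Section 2.3]{GP23}}]\label{ThmSDPI}
Let $\lambda\in[-\frac1{k-1},1]$.
\begin{enumerate}
\item If $D(P\|\pi)=\psi(x)$ with $x\in[\frac1k,1]$, then $D(\PC_\lambda\circ P\|\pi)\le s_\lambda(\psi(x))$. The permutations of $Q_x$ attain equality, and for $\lambda\notin\{0,1\}$ no other $P$ does. Consequently
\[
\eta_{\KL}(\PC_\lambda,\pi)=\sup_{x\in(\frac1k,1]}\frac{\psi(\lambda x+\frac{1-\lambda}k)}{\psi(x)}.
\]
\item If $U\to X\to Y$ is a Markov chain with $X\sim\pi$ and $P_{Y|X}=\PC_\lambda$, then $I(U;Y)\le\hat s_\lambda(I(U;X))$. Equality is attainable at every value of $I(U;X)$ in $[0,\log k]$.
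\end{enumerate}
\end{thm}

In~\cite{GP23} this theorem is applied to reconstruction on trees and to the stochastic block model. Volkov~\cite{Vol26} recently used it to compute the entropy contraction of the lazy walk on $K_{n,n}$. We do not revisit these applications.

\medskip
\textbf{Earlier proofs and our method.}
Both theorems come down to maximizing a sum $\sum_i\phi(P_i)$ at fixed entropy. Gu and Polyanskiy do this separately for three families of functions $\phi$. Each time they take a maximizer, examine the boundary of the simplex, and use Lagrange multipliers to reduce to two-valued distributions. They then treat the multiplicity of the larger value as a real variable and determine the sign of a Jacobian.

The extremal role of $Q_x$ was known earlier. Harremo\"es and Tops{\o}e~\cite{HT01} found it for entropy against $\sum_iP_i^2$. Berry and Sanders~\cite[Theorem 1]{BS03} proved it for general pairs of entropies, under the same convexity condition that we use below. They restrict a maximizer to three coordinates and analyze the resulting constraint curve and its endpoints. C\^{\i}rtoaje's equal variable theorem~\cite{Cir07} and the bounds of Sakai and Iwata~\cite{SI16} are results of the same kind. For a related problem with fixed second moment, Shvets~\cite[Section 4.1]{Shv26} gives a concise argument by first- and second-order Lagrange conditions.

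Thus the general inequality we use, Proposition~\ref{PropMain}, is essentially a case of the theorem of Berry and Sanders, except that it allows $\phi(0)=-\infty$. Our contribution is its proof, which compares an arbitrary $P$ with $Q_x$ directly. It needs no maximizer, optimality conditions, boundary analysis, or reduction to two values or three coordinates, and it relies on none of the results above. The device of subtracting multiples of the constraints to create a prescribed sign pattern is classical; see Remark~\ref{RmkSigns}.

\medskip
\textbf{Organization.}
Section~\ref{SecComp} contains the comparison. Theorem~\ref{ThmNLSI} is deduced in Section~\ref{SecNLSI}, and Theorem~\ref{ThmSDPI} in Section~\ref{SecSDPI}. Appendix~\ref{SecNonUnif} treats non-uniform $\pi$.

\section{Non-linear inequalities for the Potts semigroup and Potts channels}

\subsection{Comparison at fixed entropy}\label{SecComp}

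\begin{prop}\label{PropMain}
Let $\phi$ be continuous on $[0,1]$, where the value $\phi(0)=-\infty$ is allowed, and differentiable on $(0,1)$. Suppose that $\phi'(t)$ is a strictly convex function of $\log t$. If $x\in[\frac1k,1]$ and $P=(P_1,\ldots,P_k)$ is a distribution with $H(P)=H(Q_x)$, then
\[
\sum_{i}\phi(P_i)\le\phi(x)+(k-1)\phi(y),
\]
with equality if and only if $P$ is a permutation of $Q_x$.
\end{prop}

\begin{proof}
If $x=\frac1k$ or $x=1$, the entropy determines $P$ up to permutation. Otherwise, relabel so that $P_1$ is a largest entry of $P$. Then $0<y<\frac1k\le P_1<1$.

Let $A+B\log t$ be the affine function of $\log t$ that agrees with $\phi'(t)$ at $t=y$ and at $t=P_1$, and put
\[
h(t):=\phi(t)-At-B(t\log t-t).
\]
Then $h'(t)=\phi'(t)-A-B\log t$ is strictly convex in $\log t$ and vanishes at $y$ and $P_1$. So $h$ strictly increases on $[0,y]$, strictly decreases on $[y,P_1]$, and strictly increases on $[P_1,1]$. In particular $P_1$ minimizes $h$ on $[y,1]$, and $y$ is the unique maximizer of $h$ on $[0,P_1]$. Since $x\ge y$ and $P_i\le P_1$, we get
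\begin{equation}\label{EqnTermwise}
h(P_1)\le h(x),\qquad h(P_i)\le h(y)\quad(i=2,\ldots,k).
\end{equation}
Add these $k$ inequalities. The terms containing $A$ and $B$ cancel, because $P$ and $Q_x$ have the same mass and the same entropy, and the claimed inequality remains. Equality forces $P_i=y$ for all $i\ge2$, that is, $P=Q_x$.
\end{proof}

\begin{rmk}\label{RmkSigns}
The choice of $h$ comes from the sign-change method for moment inequalities; see Karlin and Novikoff~\cite{KN63} and Eskenazis, Nayar and Tkocz~\cite{ENT18}. The closest form we know is in Chasapis, Eskenazis and Tkocz~\cite[Remark 17]{CET22}, where, for log-concave variables, $\phi'$ is interpolated at the crossing points of two tail functions. In our setting, the number of entries of $Q_x$ above $t$ minus the number of entries of $P$ above $t$ is non-negative on $(0,y)$, non-positive on $(y,P_1)$, and non-negative on $(P_1,1)$. This makes the two interpolation nodes explicit, and the usual integral inequality splits into the scalar inequalities~\eqref{EqnTermwise}.
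\end{rmk}

\subsection{Non-linear $p$-log-Sobolev inequality for $p\ge1$}\label{SecNLSI}

\begin{proof}[Proof of Theorem~\ref{ThmNLSI}]
Write $f=kP$. Then $P$ is a distribution and $\Ent_\pi(f)=\log k-H(P)$, so $H(P)=H(Q_x)$. From $\cE=\frac k{k-1}\Cov_\pi$ we have
\begin{align}
(k-1)\,\cE_p(f)&=k-\Big(\sum_iP_i^{1/p}\Big)\Big(\sum_iP_i^{1-1/p}\Big)\qquad(p>1),\label{EqnEp}\\
(k-1)\,\cE_1(f)&=-kH(P)-\sum_i\log P_i.\label{EqnE1}
\end{align}
Proposition~\ref{PropMain} applies to $\phi(t)=t^r$ for $0<r<1$ and to $\phi(t)=\log t$, since $\phi'(e^u)$ equals $re^{(r-1)u}$ and $e^{-u}$ respectively. So each of the three sums in \eqref{EqnEp} and \eqref{EqnE1} is maximized exactly at the permutations of $Q_x$. The two sums in \eqref{EqnEp} are positive, so the same is true of their product. This proves $\cE_p(f)\ge\xi_p(x)$ with the stated equality cases, and the formula for $\alpha_p$ follows.

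It remains to invert $b_p$. Both factors in~\eqref{EqnXi} vanish at $x=\frac1k$ and strictly increase with $x$. Hence $b_p$ is an increasing bijection onto $[0,1]$ if $p>1$, and onto $[0,\infty]$ if $p=1$. This range contains $\cE_p(f)$, because both sums in~\eqref{EqnEp} are at least $1$. Thus $\Ent_\pi(f)\le b_p^{-1}(\cE_p(f))$, which by homogeneity is the $p$-NLSI. The functions $kQ_x$ attain equality, so no value of $b_p^{-1}$ can be lowered.
\end{proof}

\subsection{Non-linear SDPI for Potts channels}\label{SecSDPI}

\begin{proof}[Proof of Theorem~\ref{ThmSDPI}]
\textbf{Proof of (1).}
The cases $\lambda\in\{0,1\}$ are immediate. Otherwise let $d=\frac{1-\lambda}k>0$ and $\phi(t)=(\lambda t+d)\log(\lambda t+d)$. Since $\lambda+d\ge0$, we have $\lambda t+d>0$ on $[0,1)$. For either sign of $\lambda$ and all $u<0$,
\begin{equation}\label{EqnConv}
\frac{\mathrm d^2}{\mathrm du^2}\,\phi'(e^u)=\frac{\mathrm d^2}{\mathrm du^2}\,\lambda\log(\lambda e^u+d)=\frac{\lambda^2d\,e^u}{(\lambda e^u+d)^2}>0,
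\end{equation}
so Proposition~\ref{PropMain} applies. The claim follows because $D(\PC_\lambda\circ P\|\pi)=\log k+\sum_i\phi(P_i)$ and $\PC_\lambda\circ Q_x=Q_{\lambda x+d}$.

\textbf{Proof of (2).}
This step is the averaging argument of~\cite{GP23}. Let $P^U$ be the conditional law of $X$ given $U$. Both $X$ and $Y$ are uniform, so part (1) and Jensen's inequality give
\[
I(U;Y)=\bE\,D(\PC_\lambda\circ P^U\|\pi)\le\bE\,s_\lambda\big(D(P^U\|\pi)\big)\le\hat s_\lambda(I(U;X)).
\]
Now fix $c\in[0,\log k]$. Since $s_\lambda$ is continuous on a compact interval, the point $(c,\hat s_\lambda(c))$ is a convex combination of two points of its graph. So there is a random variable $Z\in[\frac1k,1]$, taking at most two values, with $\bE\,\psi(Z)=c$ and $\bE\,s_\lambda(\psi(Z))=\hat s_\lambda(c)$. Let $V\sim\pi$ be independent of $Z$, and let $U=(Z,V)$. Given $U$, let $X=V$ with probability $Z$, and otherwise let $X$ be uniform on $[k]\setminus\{V\}$. Then $X\sim\pi$ and $P^U$ is a permutation of $Q_Z$. Therefore $I(U;X)=c$ and $I(U;Y)=\hat s_\lambda(c)$.
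\end{proof}

\appendix

\section{Non-uniform stationary distributions}\label{SecNonUnif}

In this appendix $\pi$ is any positive distribution on $[k]$, labeled so that $\pi_*:=\pi(1)$ is its smallest entry. Call $f\ge0$ a density if $\bE_\pi f=1$. A density satisfies $f\le1/\pi_*$, and hence $\Ent_\pi(f)\le\log(1/\pi_*)$. Either bound is attained only if $f$ is supported on one point of mass $\pi_*$.

For $a\in[1,1/\pi_*]$ consider the density $g_a:=(a,b,\ldots,b)$, where $b=\frac{1-\pi_*a}{1-\pi_*}$. Its entropy has derivative $\pi_*\log(a/b)$ in $a$, so it takes each value in $[0,\log(1/\pi_*)]$ exactly once.

\begin{prop}\label{PropNonUnif}
Let $\phi$ satisfy the hypotheses of Proposition~\ref{PropMain} on $[0,1/\pi_*]$ in place of $[0,1]$. If $f$ is a density with $\Ent_\pi(f)=\Ent_\pi(g_a)$, then $\bE_\pi\phi(f)\le\bE_\pi\phi(g_a)$. Equality holds if and only if $f$ equals $a$ at one point of mass $\pi_*$ and equals $b$ elsewhere.
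\end{prop}

\begin{proof}
If $a=1$ or $a=1/\pi_*$, the entropy forces $f$ to have the stated form. Otherwise let $m=f(j)$ be the maximum of $f$, so that $0<b<1\le m<1/\pi_*$. Define $h$ as in the proof of Proposition~\ref{PropMain}, with nodes $b$ and $m$. Then $b$ is the unique maximizer of $h$ on $[0,m]$, so that $h(m)<h(b)$, and also $h(m)\le h(a)$. Using these three facts in turn,
\[
\bE_\pi h(f)-h(b)\le\pi(j)\big(h(m)-h(b)\big)\le\pi_*\big(h(m)-h(b)\big)\le\pi_*\big(h(a)-h(b)\big).
\]
The right side is $\bE_\pi h(g_a)-h(b)$, and the terms containing $A$ and $B$ cancel as before. Equality in the first two steps forces $f=b$ off $j$ and $\pi(j)=\pi_*$, and then $f(j)=a$.
\end{proof}

For the kernel $K(i,j)=\pi(j)$ and a density $f$, we have
\[
\cE_p(f)=1-\bE_\pi[f^{1/p}]\,\bE_\pi[f^{1-1/p}]\quad(p>1),\qquad \cE_1(f)=\Ent_\pi(f)-\bE_\pi\log f.
\]
By Proposition~\ref{PropNonUnif}, $g_a$ minimizes every $\cE_p$ among the densities with its entropy. By~\eqref{EqnConv} with $d=1-\lambda$, it also maximizes $\Ent_\pi(\lambda f+1-\lambda)$ among them for every $\lambda\in[-\frac{\pi_*}{1-\pi_*},1]$. For this kernel, $\alpha_2$ was determined in terms of $\pi_*$ in~\cite[Theorem A.1]{DSC96}, and $\alpha_1$ by M\"uller-Hermes, Stilck Fran\c{c}a and Wolf~\cite{MSW16}.

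\begin{thebibliography}{MSW16}

\bibitem[BS03]{BS03}
D.~W. Berry and B.~C. Sanders.
Bounds on general entropy measures.
\emph{J. Phys. A} 36, 2003. arXiv:quant-ph/0305059.

\bibitem[CET22]{CET22}
G.~Chasapis, A.~Eskenazis, and T.~Tkocz.
Sharp Rosenthal-type inequalities for mixtures and log-concave variables.
arXiv:2203.04139, 2022.

\bibitem[C\^{\i}r07]{Cir07}
V.~C\^{\i}rtoaje.
The equal variable method.
\emph{J. Inequal. Pure Appl. Math.} 8(1), Article 15, 2007.

\bibitem[DSC96]{DSC96}
P.~Diaconis and L.~Saloff-Coste.
Logarithmic Sobolev inequalities for finite Markov chains.
\emph{Ann. Appl. Probab.} 6(3), 1996.

\bibitem[ENT18]{ENT18}
A.~Eskenazis, P.~Nayar, and T.~Tkocz.
Sharp comparison of moments and the log-concave moment problem.
\emph{Adv. Math.} 334, 2018. arXiv:1801.07597.

\bibitem[GP23]{GP23}
Y.~Gu and Y.~Polyanskiy.
Non-linear log-Sobolev inequalities for the Potts semigroup and applications to reconstruction problems.
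\emph{Comm. Math. Phys.} 404, 2023. Numbering follows arXiv:2005.05444.

\bibitem[HT01]{HT01}
P.~Harremo\"es and F.~Tops{\o}e.
Inequalities between entropy and index of coincidence derived from information diagrams.
\emph{IEEE Trans. Inform. Theory} 47(7), 2001.

\bibitem[KN63]{KN63}
S.~Karlin and A.~Novikoff.
Generalized convex inequalities.
\emph{Pacific J. Math.} 13(4), 1963.

\bibitem[MSW16]{MSW16}
A.~M\"uller-Hermes, D.~Stilck Fran\c{c}a, and M.~M. Wolf.
Relative entropy convergence for depolarizing channels.
\emph{J. Math. Phys.} 57, 2016. arXiv:1508.07021.

\bibitem[PS19]{PS19}
Y.~Polyanskiy and A.~Samorodnitsky.
Improved log-Sobolev inequalities, hypercontractivity and uncertainty principle on the hypercube.
\emph{J. Funct. Anal.} 277(11), 2019.

\bibitem[Shv26]{Shv26}
A.~Shvets.
The critical R\'enyi order for sharp minimax channel design.
arXiv:2603.21197, 2026.

\bibitem[SI16]{SI16}
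Y.~Sakai and K.~Iwata.
Extremal relations between Shannon entropy and $\ell_\alpha$-norm.
arXiv:1601.07678, 2016.

\bibitem[Vol26]{Vol26}
O.~Volkov.
A sharp entropy inequality for the Potts channel: KL contraction for lazy random walks on complete bipartite graphs.
arXiv:2612.06365, 2026.

\end{thebibliography}

\end{document}
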